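# Exact Peak Statistics in the Highly Excited String S-Matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** The peaks of tree level amplitudes of highly excited strings have been fitted to random matrix ensembles, and recently to a quartic repulsion law. We determine their statistics exactly at large level, for three point amplitudes with one excited DDF state, or with two such states of orthogonal null polarizations. The limits exist already for a single typical state, and they are not of random matrix type. When the levels differ by a finite fraction, the peaks are governed by a random planar lattice. Their repulsion is stronger than any power, uniformly in the level, their spacings have a heavy tail, and their number variance is Poissonian. At equal levels we obtain the spacing distribution in closed form. It has the linear repulsion of the Gaussian orthogonal ensemble, but a different slope and an exponential tail, and the limiting spacing ratio takes only rational values.

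## 1 Context

**Highly excited strings scatter erratically.** The correspondence between long strings and black holes [2] suggests that the string S-matrix should carry some trace of chaos. Gross and Rosenhaus [3] computed the decay of a highly excited string state ($HES$) into two tachyons, the $HTT$ amplitude. They found a sensitive dependence on the angle and on the microstate.

**The peaks have been compared with random matrix theory (RMT).** Bianchi, Firrotta, Sonnenschein and Weissman [4, 5] proposed to treat the peak positions as eigenvalues. In [4] the mean spacing ratio drifted with the level $N$, and the data could not decide whether there is a limit. Das, Mandal and Sarkar [1] computed the $HHT$ amplitude with two excited states. At equal levels $N\le36$ they found agreement with the Gaussian orthogonal ensemble (GOE), and asked why $HHT$ and $HTT$ seem to lie in different classes. Further numerical studies include [6, 7].

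**The strongest analytic statement so far** is due to Basu and Sarkar [8]. They derive a spacing density proportional to $S^4$ at small spacing $S$, assuming that the first four Taylor coefficients of the amplitude have a regular joint density. They propose this law for $HTT$ in the joint limit $N\to\infty$, $S\to0$, with numerical support. Their argument does not address the rest of the distribution.

**The zeros of these amplitudes are rational,** as the formulas of [3, 8] show. This lets us use the theory of Farey fractions, which begins with Hall [9] and was reformulated with random lattices in [10, 11]. We combine it with the asymptotic independence of occupation numbers [13], and with a treatment of distant zeros in the spirit of Aizenman and Warzel [12].

We study $HES_1\to HES_2+T_3$ with polarizations $\zeta_1\cdot\zeta_2=0$, in two regimes:

- **Inelastic:** $N_1=N\to\infty$ and $N_2/N\to\nu\in[0,1)$. The case $N_2=0$ is $HTT$.
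- **Elastic:** $N_1=N_2=N\to\infty$. This is the setting of the GOE fit in [1].

Each state is a uniformly random partition of its level. The two partitions may be independent, identical, or coupled in any other way. We answer the following questions.

1. *Do the inelastic peak statistics have a limit?* They do. In §3 we find the joint law of any number of consecutive spacings. The number of peaks is asymptotically $\rho(1-\nu)N$, with
$$\rho=\frac{72}{\pi^4}\left(54-8\sqrt3\,\pi-\pi^2\right)\approx0.443 .$$

2. *Is this limit described by RMT, or by quartic repulsion?* By neither (§4). Let $S$ be the spacing in units of $1/N$.

   (a) $\log\mathbb P(S<s)$ lies between two negative multiples of $s^{-1/2}$ as $s\to0$. The upper bound holds uniformly in $N$ away from the kinematic endpoints, so it excludes a power law in every joint limit.

   (b) $\mathbb P(S>s)\sim2/(\rho s^2\log^2s)$ as $s\to\infty$.

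   (c) The variance of the number of peaks in a long window is asymptotically equal to its mean.

3. *Is the elastic amplitude in the GOE class?* It is not (§5). The unfolded spacing $\sigma$ has the explicit limit law (5.5), for which
$$\mathbb P(\sigma\le s)\sim\frac{\pi^2s^2}{12\,\mathcal I}\quad(s\to0),\qquad \mathbb P(\sigma>s)\sim\frac{2e^{-s}}{\mathcal I s}\quad(s\to\infty),\qquad \mathcal I\approx0.374 .$$
The linear repulsion seen in [1] is therefore a true feature of the limit, although its origin is arithmetic. The limiting spacing ratio, which needs no unfolding, is purely atomic.

We do not treat $\zeta_1\cdot\zeta_2\ne0$ or the thermal averages of [1]. Throughout, $c=\pi/\sqrt6$, so that $c^2=\sum k^{-2}$. The letter $C$ denotes positive constants, and $O_P$, $o_P$ denote bounds in probability.

## 2 Zeros of $HES_1\to HES_2+T_3$

### 2.1 Kinematics and the amplitude

Let $n_r$ and $n_r'$ be the occupation numbers of the two states, and put $J=\sum n_r$, $J'=\sum n_r'$. We use the inverse of the parameter $\gamma$ of [1], which is linear in the cosine of the scattering angle:
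$$x=\frac{N_1+N_2-1+\sqrt{(N_1-N_2)^2+2(N_1+N_2)-3}\,\cos\chi}{2(N_1-1)} .$$
It runs between the roots $x_-<1<x_+$ of
$$w(x)=(N_1+N_2-1)x-(N_1-1)x^2-(N_2-1).$$
In the inelastic regime $x_-\to\nu$ and $x_+=1+O(1/N)$. Up to a constant, the amplitude of [1, §3 and Appendix B] is
$$|\mathcal A|=\frac{w^{(J+J')/2}}{x^{J'}}\prod_r|Q_r(x)|^{n_r}\,|Q_r(1/x)|^{n_r'},\qquad Q_r(x)=\prod_{j=1}^{r-1}\frac{rx-j}{j}.\tag{2.1}$$
Appendix B of [1] prints the upper limit as $r$. Its defining sum, $\sum_{k<r}(-1)^k\binom{rx}{k}=(-1)^{r-1}Q_r(x)$, gives $r-1$, as in the four point formula of that paper.

A *peak* is a local maximum of $|\mathcal A|$. If $z_i$ are the zeros of the factors in (2.1), including $x_\pm$, and $m_i$ are their multiplicities, then
$$F(x)\equiv\partial_x\log|\mathcal A|=\sum_i\frac{m_i}{x-z_i}-\frac{N_2}{x},\qquad\sum_im_i=N_1+N_2.\tag{2.2}$$
For $N_2=0$, $F$ decreases strictly between its poles. For $N_2\ge1$ all $z_i\ge0$, and $xF=N_1+\sum m_iz_i/(x-z_i)$ decreases strictly. So **there is exactly one peak between consecutive zeros**, as noted for $HTT$ in [8].

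### 2.2 Averaging over the microstates

Let $p(N)$ count the partitions of $N$. Removing parts gives
$$\mathbb P(n_r\ge g_r\text{ for all }r)=\frac{p(N-k)}{p(N)},\qquad k=\sum_r rg_r .$$
The Hardy–Ramanujan formula $p(N)\sim e^{2c\sqrt N}/(4\sqrt3N)$ has two consequences.

**(P1)** Take finitely many distinct modes with $r_i/\sqrt N\to\xi_i>0$. Then the $n_{r_i}$ converge to independent geometric variables, with $\mathbb P(n_{r_i}\ge g)\to e^{-cg\xi_i}$.

**(P2)** For all $N$ and all $(g_r)$,
$$\mathbb P(n_r\ge g_r\text{ for all }r)\le C\prod_re^{-crg_r/(2\sqrt N)}.$$
Indeed $p(N-k)/p(N)\le C\frac{N+1}{N-k+1}e^{-ck/\sqrt N}$. The fraction is at most $Ce^{ck/(2\sqrt N)}$, as one sees by separating $k\le N/2$ from $k>N/2$.

From (P2), $\mathbb En_r\le C/(e^{cr/(2\sqrt N)}-1)$. Hence
$$\mathbb EJ=O(\sqrt N\log N),\qquad\mathbb E\sum r^2n_r=O(N^{3/2}),\qquad\mathbb E\sum rn_r\Big|\log\frac r{\sqrt N}\Big|=O(N),\tag{2.3}$$
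$$\lim_{\delta\to0}\ \sup_N\ \frac1N\,\mathbb E\sum_{r/\sqrt N\notin[\delta,1/\delta]}rn_r=0.\tag{2.4}$$
We also use the theorem of Erdős and Lehner [14] that $J/(\sqrt N\log N)\to1/(2c)$ in probability.

A reduced fraction is a zero when some multiple of its denominator is occupied. This leads to the function
$$\Pi(q)=1-\prod_{j\ge1}(1-q^j)=\sum_{j\in\mathbb Z\setminus0}(-1)^{j-1}q^{j(3j-1)/2},\qquad q\le\Pi(q)\le\frac q{1-q}.\tag{2.5}$$

## 3 The inelastic amplitude at large level

### 3.1 A random lattice

Let $\Lambda\subset\mathbb R^2$ be a Haar distributed lattice of unit covolume. Write its vectors with positive first coordinate as $v=(\xi_v,\xi_vt_v)$, so that $t_v$ is the slope. Given $\Lambda$, attach to these vectors independent integers $g_v$ with $\mathbb P(g_v\ge g)=e^{-cg\xi_v}$. Call $v$ *occupied* if $g_v\ge1$, and set
$$\mu=\sum_vg_v\,\delta_{t_v}.$$
Translating $t$ shears $\Lambda$. The shear flow preserves Haar measure and is ergodic, so $\mu$ is stationary.

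We use Siegel's formula in its unfolded form [15, 10]. Lattice vectors have mean density $\xi\,d\xi\,dt$, and primitive ones have mean density $c^{-2}\xi\,d\xi\,dt$. Given a primitive $v$ with $\xi_v=\xi$, the lattice consists of the *rows* $\det(v,v')=k\in\mathbb Z$. On row $k$,
$$\xi_{v'}\in\xi(k\theta+\mathbb Z),\qquad t_{v'}-t_v=\frac{k}{\xi\,\xi_{v'}},\tag{3.1}$$
where $\theta$ is uniform on $[0,1)$.

It follows that $\mu$ has mean mass $\int_0^\infty\xi\,d\xi/(e^{c\xi}-1)=1$ per unit length. Its distinct atoms have density
$$\rho=\frac1{c^2}\int_0^\infty\xi\,\Pi(e^{-c\xi})\,d\xi=\frac{72}{\pi^4}\left(54-8\sqrt3\,\pi-\pi^2\right).\tag{3.2}$$
The integral is evaluated in Appendix A.

For $T>0$ define
$$\Phi_T[\mu](t)=\int\Big(\frac1{t-u}+\frac u{u^2+T^2}\Big)\mu(du),\qquad B_T[\mu]=\frac1\pi\int\frac{T\,\mu(du)}{u^2+T^2}.$$
Changing $T$ shifts $\Phi_T$ by a real constant. We show below that $\Phi=\lim_{T\to\infty}\Phi_T[\mu]$ exists in probability. Between consecutive atoms $\Phi$ decreases from $+\infty$ to $-\infty$. Thus
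$$\mathcal P_h=\{t\in\mathbb R:\Phi(t)+h=0\}$$
is a point process of density $\rho$ for every real $h$.

For a function $f$ of $n$ consecutive spacings, let $\rho\langle f\rangle_h$ be the expected sum of $f$ over the points of $\mathcal P_h$ in $[0,1]$. At each point, $f$ is evaluated on the $n$ spacings that follow it.

### 3.2 Convergence of the zeros

Choose $X$ uniformly in $[0,1]$, or in a subinterval, independently of the states. Put $x=X+t/N$. The zeros due to $HES_1$, extended periodically in $x$, form the measure
$$\mu_N=\sum_rn_r\sum_{j\in\mathbb Z}\delta_{N(j/r-X)}.$$
Its atoms sit at the slopes of the unimodular lattice
$$\Lambda_{N,X}=\Big\{\big(r/\sqrt N,\ \sqrt N(j-rX)\big):r,j\in\mathbb Z\Big\}.$$
The equidistribution theorem for long horocycles [10, Theorem 1] says that, for $X$ with any absolutely continuous law, $(X,\Lambda_{N,X})$ converges in law to $(X,\Lambda)$, with $\Lambda$ Haar distributed and independent of $X$.

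Fix a bounded window in $t$ and retain the vectors with $\delta\le\xi\le1/\delta$. By (2.4), the expected discarded mass tends to zero with $\delta$, uniformly in $N$. This mass is an integer, so it vanishes with probability close to one.

The retained vectors are finite in number. Almost surely $\Lambda$ has no vertical vector, so for large $N$ they involve distinct modes $r$, and (P1) applies. Parallel vectors give exactly the same slope at every $N$, and non-parallel ones have distinct limiting slopes. Therefore $\mu_N\to\mu$ in law, *atom by atom and with multiplicities*.

Now take two independent points $X,X'$ with the same partition. The two limiting lattices are independent and almost surely share no nonzero first coordinate. They involve disjoint modes, so the two limiting measures are independent.

### 3.3 The field of the distant zeros

Take $X$ uniform on $[0,1]$, and define
$$G_N(t)=\sum_r\frac{\pi rn_r}N\cot\pi r\Big(X+\frac tN\Big).$$
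The partial fraction expansion of the cotangent gives
$$G_N(t)=\Phi_T[\mu_N](t)+\operatorname{Re}G_N(iT),\qquad\operatorname{Im}G_N(iT)=-\pi B_T[\mu_N].\tag{3.3}$$
As a function of $z=e^{2\pi i(X+iT/N)}$, the quantity $G_N(iT)+i\pi$ is analytic in the unit disc. It vanishes at $z=0$ because $\sum rn_r=N$.

Kolmogorov's inequality [17] states that for such a function the fraction of a circle $|z|=\text{const}$ on which $|\mathrm{Re}|>\lambda$ is at most $C/\lambda$ times the mean of $|\mathrm{Im}|$ on that circle. Thus
$$\mathbb P\big(|\operatorname{Re}G_N(iT)|>\lambda\big)\le\frac C\lambda\,\mathbb E\,\big|B_T[\mu_N]-1\big|.\tag{3.4}$$

The mean of $\mu_N$ is Lebesgue measure, and the kernels of $\Phi_T$ and $B_T$ decay as $u^{-2}$. So at fixed $T$ both converge in law along with $\mu_N$. Since $B_T[\mu_N]$ and $B_T[\mu]$ are positive with mean one, the expectation in (3.4) tends to $\epsilon_T=\mathbb E|B_T[\mu]-1|\le2$.

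We claim that $\epsilon_T\to0$. The vectors with $\xi\le\delta$ contribute $O(\delta)$ to $B_T[\mu]$ in mean. Given $\Lambda$, the other vectors contribute a sum of independent terms, whose expected conditional variance is $O_\delta(1/T)$ by Siegel's formula. The conditional mean of that sum is an average along the shear orbit of $\Lambda$, and by the ergodic theorem it tends in $L^1$ to $1-O(\delta)$. Letting $\delta\to0$ proves the claim.

By (3.3), $\Phi_T[\mu_N]-\Phi_{T'}[\mu_N]=\operatorname{Re}G_N(iT')-\operatorname{Re}G_N(iT)$. Letting $N\to\infty$ and using (3.4), we see that $\Phi_T[\mu]$ is Cauchy in probability as $T\to\infty$. So $\Phi$ exists, and since $\operatorname{Re}\Phi(iT)=\Phi-\Phi_T$,
$$\mathbb P\big(|\operatorname{Re}\Phi(iT)|>\lambda\big)\le C\epsilon_T/\lambda.\tag{3.5}$$

Taking $N\to\infty$ and then $T\to\infty$ in (3.3) now gives $(\mu_N,G_N)\to(\mu,\Phi)$ in law, locally uniformly away from the atoms. In particular $(\mu,\Phi)$ is stationary. Restricting $X$ to a subinterval only changes the constant in (3.4).

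### 3.4 Convergence of the peaks

Let $\psi$ be the digamma function. Uniformly for $x$ in a compact subset of $(0,1)$,
$$\partial_x\log|Q_r(x)|=\pi r\cot\pi rx+r\big[\psi(rx)-\psi(r-rx)\big]=\pi r\cot\pi rx+r\log\frac x{1-x}+O(1),$$
$$\partial_x\log Q_r(1/x)=\frac r{x^2}\log(1-x)+O(1).$$
Let $X$ be uniform in a compact interval $K\subset(\nu,1)$. Since $J+J'=o_P(N)$, we get
$$\frac1NF\Big(X+\frac tN\Big)=G_N(t)+h(X)+o_P(1),\qquad h(x)=\log\frac x{1-x}+\frac\nu{x^2}\log(1-x).\tag{3.6}$$
In each gap the limit $\Phi+h$ changes sign exactly once. Hence the rescaled peaks converge in law to $\mathcal P_{h(X)}$.

It remains to pass to a single state. Let $p_1<p_2<\cdots$ be the peaks and $S_i=N(p_{i+1}-p_i)$. For bounded continuous $f$, let $\Psi_N(x)$ be the sum of $f(S_i,\dots,S_{i+n-1})$ over $p_i\in[x,x+1/N]$.

We have $|\Psi_N(X)|\le\|f\|_\infty(1+\mu_N[0,1])$. This bound is uniformly integrable: for $X$ uniform on $[0,1]$, $\mu_N[0,1]$ has mean one and converges in law to a variable of mean one. We may therefore truncate $\Psi_N$ at a fixed height, with an $L^1$ error that is uniformly small.

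By §3.2, $\Psi_N(X)$ and $\Psi_N(X')$ are asymptotically independent. So, after truncation, the variance of $\int_K\Psi_N\,dx$ over the states tends to zero, and its mean converges.

Finally, a subinterval of $[0,1]$ of length $\delta$ contains at most $\delta N+J+2$ peaks. This controls the boundary terms and allows $K$ to reach the endpoints. We conclude that for every interval $K\subset[\nu,1]$ and every bounded continuous $f$ on $(0,\infty)^n$,
$$\boxed{\ \frac1N\sum_{p_i\in K}f(S_i,\dots,S_{i+n-1})\ \longrightarrow\ \rho\int_K\langle f\rangle_{h(x)}\,dx\quad\text{in }L^1.\ }\tag{3.7}$$

The same limit thus describes one typical amplitude and the histogram pooled over all states. The peak density is uniform in $x$, so the unfolded spacing is $\rho S$. Spacing ratios have the same limit in $x$ and in $\chi$.

The dressing factor of the $HHTT$ amplitude in [1], with $\zeta_1\cdot\zeta_3=0$ and equal levels, also has the form (2.1). There $w\propto(x-x_-)(1-x)$, and $x_-$ is $2N$ divided by the squared centre of mass energy. If $x_-$ has a limit below 1, then (3.7) and §4 hold for that factor between this limit and 1, with $\nu=1$ in $h$.

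## 4 The inelastic peak statistics in different regimes

In this section $\mathbb P(S\in\cdot)$ denotes the limiting law of one spacing, averaged over an interval $K$ as in (3.7).

### 4.1 Small spacings

We first work at finite $N$, with $K\subset(\nu,1)$ compact and $s\le1$. Suppose that consecutive peaks $p_-<p_+$, with $p_-\in K$, are within $s/N$ of each other. They enclose one zero $z_0=a/b$, written in lowest terms. Subtracting $F(p_+)=0$ from $F(p_-)=0$ in (2.2) gives
$$\frac{4N^2}{s^2}\le\frac{m_0}{(z_0-p_-)(p_+-z_0)}\le\sum_{i\ne0}\frac{m_i}{(z_i-p_-)(z_i-p_+)}.$$
The zeros $x_\pm$ and those of $HES_2$ contribute only $O_K(N)$ to the last sum.

For the remaining zeros put $u_i=N(z_i-z_0)$ and $U=\sum m_i/u_i^2$. If some $|u_i|\le2s$, then $U\ge1/(4s^2)$. Otherwise every denominator is at least $(z_i-z_0)^2/2$, and $U\ge1/s^2$ for large $N$. In both cases $U\ge1/(4s^2)$.

Put $\xi=b/\sqrt N$, and group the zeros $j/r$ by $k=jb-ar\neq0$. For fixed $k$, the mode $r$ lies in one residue class modulo $b$ and determines $j$. Moreover $u=k/(\xi\xi')$, where $\xi'=r/\sqrt N$. Define
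$$Y_k=\frac\xi{1+\xi}\sum_{r\in\text{class}}\xi'n_r,\qquad\text{so that}\qquad U\le(1+\xi)^2\sum_{k\ne0}\frac{Y_k^2}{k^2}.$$

Each function $e^{\alpha n_r}$ with $\alpha\ge0$ is a positive combination of the indicators of $n_r\ge g$. So (P2) bounds exponential moments by $C$ times those of independent geometric variables. With $\beta=c\xi/(4(1+\xi))\le c/4$,
$$\mathbb Ee^{cY_k/4}\le C\prod_{\xi'}\frac{1-e^{-c\xi'/2}}{1-e^{-(c/2-\beta)\xi'}}\le C\exp\sum_{\xi'}\frac{\beta\xi'}{e^{c\xi'/4}-1}\le C.$$
The last step holds because the $\xi'$ are spaced by $\xi$, so the sum is at most $C\beta(1+1/\xi)$.

Let $\tau=1/(s(1+\xi))$. Since $\sum_{k\ne0}|k|^{-3/2}<25/4$, the event $U\ge1/(4s^2)$ forces $Y_k\ge|k|^{1/4}\tau/5$ for some $k$. A union bound gives it probability at most $Ce^{-c\tau/20}$.

By (P2), $a/b$ is a zero with probability at most $Ce^{-c\xi/2}$. Both events occur with probability at most the geometric mean of these two bounds. Summing over fractions,
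$$\mathbb E\,\#\{i:p_i\in K,\ S_i\le s\}\le C\sum_bb\,e^{-c\xi/8}\exp\Big(-\frac{c\xi}8-\frac c{40s(1+\xi)}\Big).$$
The last exponent is at most $c/8-c/\sqrt{80s}$. With $\kappa=c/\sqrt{80}$ and an absolute constant $C$, we obtain
$$\boxed{\ \mathbb E\,\#\{i:p_i\in K,\ S_i\le s\}\le CN\,e^{-\kappa/\sqrt s}\quad\text{for all }s\le1,\ N\ge N_0(K).\ }\tag{4.1}$$

For a lower bound we use the limit process. Put $b=s^{-1/2}$, and take a primitive $v$ with $\xi_v\in[b,2b]$. Row 1 contains a vector $v'$ with $\xi_{v'}\in[b,3b]$, and then $0<t_{v'}-t_v\le s$. The slope of $v+v'$ lies between these two slopes.

All three vectors are occupied with probability at least $e^{-10cb}$. In that case the first two peaks after $t_v$ are less than $s$ apart, and different $v$ give different pairs. Such $v$ have density $3b^2/(2c^2)$. Together with (4.1), for $s\le1$,
$$\boxed{\ \frac{3}{2c^2\rho s}\,e^{-10c/\sqrt s}\ \le\ \mathbb P(S<s)\ \le\ C_K\,e^{-\kappa/\sqrt s}.\ }\tag{4.2}$$

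So the repulsion is stronger than in any $\beta$-ensemble. The quartic law of [8], which would give $\mathbb P(S<s)\propto s^5$, fails for the string amplitude. Its regularity assumption is not met, because zeros can be close only if their denominators are large, and high modes are exponentially rare. This need not conflict with the numerics of [8], which probe cumulative probabilities of order $10^{-3}$. In such a range a law like (4.2) can show a moderate effective exponent.

### 4.2 Large spacings

The mechanism is the following. A primitive vector with small $\xi$ gives a zero of very high multiplicity. The nearest other zeros lie at distance about $c/(\xi\log(1/\xi))$, and the field of the heavy zero pushes the two neighbouring peaks almost all the way out to them.

In Appendix B we prove that, for every $h$,
$$V(s)\equiv\mathbb P\big(\mathcal P_h\cap[-s/2,s/2]=\emptyset\big)\sim\frac2{s\log^2s}.\tag{4.3}$$
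The upper bound there is uniform in $h$, so by Fatou's lemma (4.3) survives the average over $K$.

For a stationary process, $V(s)=\rho\int_s^\infty\mathbb P(S>s')\,ds'$. The integrand is monotone, so the regularly varying asymptotics may be differentiated [18]:
$$\boxed{\ \mathbb P(S>s)\sim\frac2{\rho\,s^2\log^2s}\qquad(s\to\infty).\ }\tag{4.4}$$
The Gaussian ensembles instead have a Gaussian tail [19].

### 4.3 Number variance

Let $\mathcal N(L)$ count the distinct atoms of $\mu$ in $[0,L]$, and write $\Pi_\xi=\Pi(e^{-c\xi})$. After averaging over $\theta$ in (3.1), the primitive vectors on row $k$ have density $\varphi(k)\,d\xi'/(k\xi)$, where $\varphi$ is Euler's function. This is the usual computation of Farey pair correlations [15, 16]. It gives
$$\mathbb E\,\mathcal N(\mathcal N-1)=\frac2{c^2}\iint\Pi_\xi\Pi_{\xi'}\sum_{k\ge1}\frac{\varphi(k)}k\Big(L-\frac k{\xi\xi'}\Big)_+d\xi\,d\xi'.$$
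Adding $\rho L-(\rho L)^2$, we find
$$\operatorname{Var}\mathcal N=\rho L+\frac{2L}{c^2}\iint\Pi_\xi\Pi_{\xi'}E(L\xi\xi')\,d\xi\,d\xi',\qquad E(y)=\sum_{k\le y}\frac{\varphi(k)}k\Big(1-\frac ky\Big)-\frac y{2c^2}.$$
The function $E$ is bounded and tends to zero at infinity (Appendix A). By dominated convergence, the second term is $o(L)$. The number of peaks differs from $\mathcal N$ by at most one, so
$$\boxed{\ \operatorname{Var}\#\big(\mathcal P_h\cap[0,L]\big)\sim\rho L\qquad(L\to\infty).\ }\tag{4.5}$$
This is the Poisson value. In RMT the variance grows only as $\log L$.

## 5 The elastic amplitude and its statistics

For $N_1=N_2=N$, the map $x\to1/x$ exchanges the two states in (2.1). It is therefore enough to study $x<1$. Put
$$y=\frac1{1-x},\qquad u=\frac y{\sqrt N}\simeq\frac1{|\cos\chi|},\qquad q=e^{-cu}.$$
The physical range is $y\ge\frac12(1+\sqrt{4N-3})\ge\sqrt N$, and (2.1) becomes
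$$|\mathcal A|=\frac{(y^2-y-N+1)^{(J+J')/2}}{y^J(y-1)^{J'}}\prod_r\prod_{k<r}\Big|1-\frac r{ky}\Big|^{n_r}\Big(1+\frac r{k(y-1)}\Big)^{n_r'}.\tag{5.1}$$
The interior zeros are at $y=r/k$ with $n_r\ge1$.

We may restrict to $1<u_1\le u\le u_2<\infty$. Indeed, at most $\sum rn_r/(u_2\sqrt N)=\sqrt N/u_2$ zeros have $u>u_2$. By (P2), the expected number with $u<u_1$ is at most $C((u_1-1)\sqrt N+1)$. The total number of peaks is at most $2\sqrt N+O(1)$ for every state.

### 5.1 The zeros

Let $Z_q$ be the random subset of $\mathbb Q$ that contains each reduced fraction $a/k$ independently with probability $\Pi_{a/k}=\Pi(q^k)$. Its law is invariant under integer shifts and under reflection. Its density is
$$D(q)=\sum_{k\ge1}\varphi(k)\,\Pi(q^k)=q+2q^2+O(q^3).$$

Choose an integer $y_*$ uniformly in $[u_1\sqrt N,u_2\sqrt N]$, and consider the zeros within a fixed distance of it. Those with $k>k_0$ have expected number at most $(C/N)\,\mathbb E\sum_{r>k_0\sqrt N}rn_r$. By (2.4) this is uniformly small for large $k_0$.

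For $k\le k_0$, the point $y_*+j/k$ is produced by the mode $r=ky_*+j\simeq ku\sqrt N$. For large $N$, different pairs $(j,k)$ give different modes. By (P1) these modes are occupied independently, with limiting probability $q^k$. Grouping the pairs by the value of $j/k$ shows that the zeros near $y_*$ converge in law to $Z_q$.

Two independent choices of $y_*$ involve disjoint modes with probability tending to one. The second moment argument of §3.4 then shows that the spacing statistics of the zeros of a single state converge in probability to those of $Z_q$, integrated over $u$.

### 5.2 The peaks are pinned to the zeros

Write $z=r/k$ and $W=\sum_rn_r\sum_{k<r}z$, and define $W'$ in the same way from $n_r'$. Differentiating (5.1) gives
$$\partial_y\log|\mathcal A|=\frac{J+J'}{\sqrt N}\Big[\frac1{u(u^2-1)}+o(1)\Big]+\Big[\frac W{y^2}-\frac{W'}{(y-1)^2}\Big]+\sum_{r,k}\frac{n_rz^2}{y^2(y-z)}+\sum_{r,k}\frac{n_r'z^2}{(y-1)^2(y-1+z)}.\tag{5.2}$$
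We estimate the four terms in turn.

- By the Erdős–Lehner theorem, the first term is $(1+o_P(1))\log N/(c\,u(u^2-1))$.
- By (2.3), both $W$ and $W'$ equal $\frac12N\log N+O_P(N)$. The logarithms cancel, so the second term is $O_P(1)$.
- For the third we use Boole's identity [17]: if $a_i>0$, the set where $|\sum a_i/(y-z_i)|>\lambda$ has length $2\sum a_i/\lambda$. Here $\sum n_rz^2\le c^2\sum r^2n_r=O_P(N^{3/2})$. So the third term is at most $\sqrt{\log N}$ in modulus, outside a set of length $o_P(\sqrt N)$.
- The fourth term is at most $c^2\sum r^2n_r'/(y-1)^3=O_P(1)$.

Thus $|\mathcal A|$ is increasing outside a set of length $o_P(\sqrt N)$. But it decreases on the whole interval from each peak to the next zero. Therefore, in the window $u_1\le u\le u_2$,
$$\sum_{\text{peaks}}(\text{distance in }y\text{ to the next zero})=o_P(\sqrt N).\tag{5.3}$$
All but a vanishing fraction of the peaks lie within $o(1)$ of the next zero. **The peaks therefore have the same limiting spacing statistics as $Z_q$.**

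Counting both sides of $x=1$, the number of peaks is asymptotically
$$\frac{2\mathcal I}c\sqrt N,\qquad\mathcal I=\int_0^{e^{-c}}D(q)\frac{dq}q=\sum_{k\ge1}\frac{\varphi(k)}k\sum_{j\ne0}(-1)^{j-1}\frac{e^{-ckj(3j-1)/2}}{j(3j-1)/2}\approx0.374.\tag{5.4}$$

### 5.3 Spacing ratios

A smooth change of variable does not affect the limiting ratio of consecutive spacings, so we may compute it in $y$. All gaps of $Z_q$ are rational. Hence **the limiting ratio distribution is purely atomic and concentrated on the positive rationals.**

Every positive rational $a/b$ carries an atom, because $Z_q$ has consecutive integer gaps $b$ and $a$ with positive probability. The GOE ratio distribution has a density, so the two laws are mutually singular.

### 5.4 Unfolded spacings

We unfold with the smooth limiting density. That is, $\sigma$ is the integral of $D(e^{-cy/\sqrt N})\,dy$ between consecutive peaks. In the limit it is $D(q)$ times a gap of $Z_q$. By independence, the fraction of spacings larger than $s$ converges in probability to
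$$\boxed{\ \mathbb P(\sigma>s)=\frac1{\mathcal I}\int_0^{e^{-c}}\frac{dq}q\sum_{y\in\mathbb Q\cap[0,1)}\Pi_y\prod_{\substack{y'\in\mathbb Q\\ y<y'\le y+s/D(q)}}(1-\Pi_{y'}).\ }\tag{5.5}$$

**Small $s$.** Consider pairs $y<y'\le y+s/D$ with denominators $k,k'$, where $k+k'\ge3$. Since $y'-y\ge1/(kk')$ and $D\ge q$, such pairs exist only for $q\le skk'$. There are at most $2k^2k's/q$ of them with $y\in[0,1)$, each of weight at most $Cq^{k+k'}$. Their total contribution to $\mathbb P(\sigma\le s)$ is at most
$$Cs\sum_{k+k'\ge3}k^2k'\,e^{-c(k+k'-3)}(skk')^2=O(s^3).$$
Pairs of integers occur only when $D\le s$. They contribute
$$\frac1{\mathcal I}\int\frac{dq}q\,\Pi(q)\Big[1-(1-\Pi(q))^{\lfloor s/D\rfloor}\Big]=\frac{1+O(s)}{\mathcal I}\int q\,\Big\lfloor\frac sD\Big\rfloor dq=\frac{1+O(s)}{\mathcal I}\sum_{n\ge1}\frac{s^2}{2n^2}.$$

**Large $s$.** Since $\sum_{k|n}\varphi(k)=n$, the product of $1-\Pi_{y'}$ over one period is
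$$\prod_{n\ge1}(1-q^n)^n\equiv\frac1{M(q)},$$
where $M$ is MacMahon's function. So the product in (5.5) lies between $M^{-s/D-1}$ and $M^{-s/D+1}$.

We have $\log M>D$ for $q>0$, because $-\log(1-\Pi)>\Pi$. Also $\log M=q+\frac52q^2+O(q^3)$, so $(\log M)/D=1+q/2+O(q^2)$. Laplace's method at $q=0$ then applies.

The two results are
$$\boxed{\ \mathbb P(\sigma\le s)=\frac{\pi^2s^2}{12\,\mathcal I}+O(s^3)\quad(s\to0),\qquad\mathbb P(\sigma>s)\sim\frac{2e^{-s}}{\mathcal I\,s}\quad(s\to\infty).\ }\tag{5.6}$$

For the GOE, $\mathbb P(\sigma\le s)\sim\pi^2s^2/12$ [19]. The elastic amplitude has the same exponent, but its coefficient is larger by $1/\mathcal I\approx2.67$, and its tail is exponential rather than Gaussian.

This answers, at large level, the question of [1] about the difference between $HHT$ and $HTT$. The elastic amplitude has a dilute region near $\chi=\pi/2$, where the zeros occupy a few sites of the integer lattice in $y$. Integrating over that region produces linear repulsion. The inelastic peaks have uniform density, and no such region contributes. Time reversal symmetry plays no role, since (5.5) holds for identical and for independent partitions alike.

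## 6 Future directions

We have found the limiting peak statistics of the factorized $HTT$ and $HHT$ amplitudes, and shown that they are arithmetic rather than of random matrix type. Several questions remain open.

- For $\zeta_1\cdot\zeta_2\ne0$ the amplitude is a sum over contractions and need not have the rational zeros used here. Our results say nothing about that case.
- We have not determined the sharp constant in the exponent of (4.2).
- The field that pins the elastic peaks grows only as $\log N$, so we expect slow convergence. We make no quantitative claim about the levels $N\le36$ studied in [1].
- For $\sqrt N\ll N_1-N_2\ll N$ there should be a crossover between (3.7) and (5.5). Describing it requires equidistribution of short horocycle segments.

## Appendix A: Two sums

**The peak density.** By (2.5),
$$\rho=\frac4{c^4}\sum_{j\ne0}\frac{(-1)^{j-1}}{j^2(3j-1)^2},\qquad\frac1{j^2(3j-1)^2}=\frac1{(j-\frac13)^2}+\frac1{j^2}-6\Big(\frac1{j-\frac13}-\frac1j\Big).$$
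The partial fraction expansion of $\pi/\sin\pi a$ and its derivative give
$$\sum_{j\ne0}\frac{(-1)^j}{(j-\frac13)^2}=\frac{2\pi^2}3-9,\qquad\sum_{j\ne0}\frac{(-1)^j}{j^2}=-\frac{\pi^2}6,\qquad\sum_{j\ne0}\frac{(-1)^j}{j-\frac13}=3-\frac{2\pi}{\sqrt3}.$$
The sum of $(-1)^j/j$ vanishes by symmetry. Hence $\rho=(144/\pi^4)(27-4\sqrt3\pi-\pi^2/2)$, which is (3.2).

**The function $E$.** Let $\mu_{\rm M}$ be the Möbius function and $\{\cdot\}$ the fractional part. Use
$$\frac{\varphi(k)}k=\sum_{d|k}\frac{\mu_{\rm M}(d)}d,\qquad\sum_{j\le z}\Big(1-\frac jz\Big)=\frac{z-1}2+\frac{\{z\}(1-\{z\})}{2z}.$$
These give
$$E(y)=-\frac12\sum_{d\le y}\frac{\mu_{\rm M}(d)}d+\frac1{2y}\sum_{d\le y}\mu_{\rm M}(d)\Big\{\frac yd\Big\}\Big(1-\Big\{\frac yd\Big\}\Big)-\frac y2\sum_{d>y}\frac{\mu_{\rm M}(d)}{d^2}.$$
Each term is bounded. The prime number theorem gives $\sum\mu_{\rm M}(d)/d=0$ and $\sum_{d\le y}\mu_{\rm M}(d)=o(y)$. So the first term tends to zero, and so does the third by partial summation. In the second, the range $d\le\epsilon y$ contributes $O(\epsilon)$, and the rest is $o(1)$ by partial summation.

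## Appendix B: The probability of an empty interval

We prove (4.3). Let $I_s=[-s/2,s/2]$ and $\ell=\log s$, and fix a small $\epsilon>0$. Use the norm $\eta(v)=|v_2|+s|v_1|/2$. For $\xi_v>0$ it equals $\xi_v(|t_v|+s/2)$.

The ball of radius $R$ has area $4R^2/s$. By Minkowski's theorem, the shortest vector $v$ of $\Lambda$ has $\eta\equiv\eta(v)\le\sqrt s$. We choose its sign so that $\xi\equiv\xi_v>0$, and note that $\xi\le2\eta/s$.

Since $|\det(v,v')|\le2\eta(v)\eta(v')/s$, a ball with $R^2<s/2$ contains at most one primitive vector up to sign. Siegel's formula then gives
$$\mathbb P(\eta\le R)=\frac{2R^2}{c^2s}.\tag{B.1}$$

### B.1 Upper bound

If $I_s$ contains no peak, it contains at most one atom of $\mu$. We show that this is very unlikely when $\eta>(1+\epsilon)c/\ell$.

By reflection, assume $t_v\le0$. By (3.1), a vector on row $k\ge1$ has slope in $I_s$ whenever
$$\frac k\eta\le\xi'\le\frac k\eta+\frac{ks\xi}{\eta^2}.$$
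This covers the first $\lfloor ks/\eta^2\rfloor$ vectors of the row with $\xi'\ge k/\eta$. There are three cases.

- If $\eta\le1$, take the first $\lfloor s\rfloor$ such vectors on row 1. They have $\xi'\le1/\eta+2$, so each is occupied with probability at least $e^{-2c}s^{-1/(1+\epsilon)}$.
- If $1<\eta\le s^{1/4}$, take the first $\lfloor\sqrt s\rfloor$ on row 1. They have $\xi'\le3$.
- If $s^{1/4}<\eta\le\sqrt s$, let $v',v''$ be the first two on row 2. They are linearly independent and have $\xi'\le6s^{-1/4}$. Take the vectors $v'+jv''$ with $0\le j\le s^{1/4}$, which have $\xi'\le12$.

In each case we have vectors with distinct slopes in $I_s$. They are occupied independently, and the expected number occupied is at least $s^{\epsilon'}/C$, where $\epsilon'=\min(1/4,\epsilon/(1+\epsilon))$. So at most one is occupied with probability $O(e^{-s^{\epsilon'}/C})$.

With (B.1), this gives $V(s)\le(2(1+\epsilon)^2+o(1))/(s\ell^2)$, uniformly in $h$.

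### B.2 Lower bound

Put $R=(1-\epsilon)c/\ell$, $\xi_0=2R/s$ and $T=\xi_0^{-2}$. Let $\mathcal E$ be the event that $\eta\le R$ and $\xi\ge1/(s\ell^2)$. The second condition removes probability $O(1/(s\ell^3))$, so
$$\mathbb P(\mathcal E)\sim\frac{2(1-\epsilon)^2}{s\ell^2}.$$
On $\mathcal E$ we have $\xi\le\xi_0$, $\log(1/\xi)\sim\ell$, and $|t-t_v|\le R/\xi$ for all $t\in I_s$. Put $d=(1-\epsilon/2)c/(\xi\ell)$. Each of the following four statements holds with probability $1-o(1)$ given $\mathcal E$.

**(i) The central zero is heavy.** Given $\Lambda$, its multiplicity $m=\sum_jg_{jv}$ has mean $\sum_j(e^{cj\xi}-1)^{-1}\sim\ell/(c\xi)$. Its variance is at most $\sum_j(cj\xi)^{-2}=\xi^{-2}$. By Chebyshev's inequality, $m/|t-t_v|\ge\ell^2/(2c^2)$ throughout $I_s$.

**(ii) No other atom lies within $d$ of $t_v$.** Such an atom on row $k$ needs $\xi'\ge|k|\ell/((1-\epsilon/2)c)$. The expected number of them is at most $(C/\xi)\sum_{k\ge1}s^{-k/(1-\epsilon/2)}=o(1)$.

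**(iii) The other atoms contribute little.** For $\tau=t-t_v$,
$$\Phi(t)=\frac m\tau+\operatorname{Re}\Phi(t_v+iT)+\int_{u\ne0}\Big(\frac1{\tau-u}+\frac u{u^2+T^2}\Big)\mu(t_v+du).$$
For $|u|>d$ and $|\tau|\le R/\xi$, the kernel is at most $C_\epsilon\min(1/|u|,T/u^2)$ in modulus. On row $k$ we have $1/|u|=\xi\xi'/|k|$, and $\sum_{\text{row}}\xi\,\xi'^n/(e^{c\xi'}-1)\le C$ for $n=1,2$. Given $\Lambda$, the supremum over $I_s$ of the contribution from $|u|>d$ therefore has mean at most
$$C_\epsilon\sum_{k\ge1}\min\Big(\frac1k,\frac{T\xi}{k^2}\Big)=O(\ell).$$
By Markov's inequality, this contribution is at most $\ell^{3/2}$.

**(iv) $|\operatorname{Re}\Phi(t_v+iT)|\le\ell^{3/2}$.** Call a primitive vector *bad* if its first coordinate is at most $\xi_0$ and it violates this bound. By (3.1), bad slopes are at least $T$ apart, so $[0,T)$ contains at most one.

For $0\le a<T$ we have $|\Phi(a+iT)-\Phi(iT)|\le CB_T[\mu]$. By (3.5) and $\mathbb EB_T=1$, the interval $[0,T)$ contains a bad slope with probability at most $C\ell^{-3/2}$. By stationarity, bad slopes have density at most $C\ell^{-3/2}/T$.

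On $\mathcal E$ we have $|t_v|\le cs\ell$. Hence
$$\mathbb P(\mathcal E\text{ and }v\text{ bad})\le\frac{Cs\ell\cdot\ell^{-3/2}}T=O\Big(\frac1{s\ell^{5/2}}\Big)=o(\mathbb P(\mathcal E)).$$

When (i)–(iv) hold and $s$ is large, $|\Phi+h|\ge\ell^2/(2c^2)-2\ell^{3/2}-|h|>0$ on $I_s$, so $I_s$ contains no peak. Thus $V(s)\ge(2(1-\epsilon)^2-o(1))/(s\ell^2)$. Letting $\epsilon\to0$ proves (4.3).

## References

[1] D. Das, S. Mandal, A. Sarkar, *Chaotic and thermal aspects in the highly excited string S-matrix*, JHEP 08 (2024) 200, arXiv:2312.02127.

[2] L. Susskind, hep-th/9309145; G. Horowitz, J. Polchinski, hep-th/9612146.

[3] D. Gross, V. Rosenhaus, *Chaotic scattering of highly excited strings*, arXiv:2103.15301; V. Rosenhaus, arXiv:2112.10269.

[4] M. Bianchi, M. Firrotta, J. Sonnenschein, D. Weissman, *Measure for chaotic scattering amplitudes*, arXiv:2207.13112.

[5] M. Bianchi, M. Firrotta, J. Sonnenschein, D. Weissman, *Measuring chaos in string scattering processes*, arXiv:2303.17233; *From spectral to scattering form factor*, arXiv:2403.00713.

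[6] M. Bianchi, M. Firrotta, J. Sonnenschein, D. Weissman, *Multi-dimensional chaos II*, arXiv:2606.24490; J. Sonnenschein, arXiv:2610.21620.

[7] N. Savić, M. Čubrović, *Weak chaos and mixed dynamics in the string S-matrix*, arXiv:2401.02211.

[8] P. Basu, A. Sarkar, *The origin of amplitude chaos and strings*, arXiv:2610.13240.

[9] R. R. Hall, *A note on Farey series*, J. London Math. Soc. 2 (1970) 139.

[10] J. Marklof, *Horospheres and Farey fractions*, arXiv:1003.4613. Theorem 1 is proved in J. Marklof, A. Strömbergsson, Ann. Math. 172 (2010) 1949, §5.

[11] J. Athreya, Y. Cheung, arXiv:1206.6597; J. Marklof, arXiv:1207.0954; G. Panti, arXiv:1503.02539.

[12] M. Aizenman, S. Warzel, *On the ubiquity of the Cauchy distribution in spectral problems*, arXiv:1312.7769.

[13] B. Fristedt, *The structure of random partitions of large integers*, Trans. AMS 337 (1993) 703.

[14] P. Erdős, J. Lehner, Duke Math. J. 8 (1941) 335.

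[15] C. L. Siegel, Ann. Math. 46 (1945) 340; W. M. Schmidt, Trans. AMS 95 (1960) 516.

[16] F. Boca, A. Zaharescu, *The correlations of Farey fractions*, math/0404114. For a closely related mean square estimate see T. H. Chan, A. Kumchev, *On sums of Ramanujan sums*, Acta Arith. 152 (2012) 1.

[17] Y. Katznelson, *An Introduction to Harmonic Analysis*, Ch. III; L. H. Loomis, *A note on the Hilbert transform*, Bull. AMS 52 (1946) 1082.

[18] N. Bingham, C. Goldie, J. Teugels, *Regular Variation*, §1.7.

[19] M. L. Mehta, *Random Matrices*, 3rd edition.
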